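\documentclass[notitlepage,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\D}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\pa}{\partial}
\newcommand{\ha}{\hat{\alpha}}
\newcommand{\rH}{r_{\rm H}}
\newcommand{\wH}{\omega_{\rm H}}
\newcommand{\wZ}{\omega_{\rm Z}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Scalar quasinormal modes of rotating black holes\\ from weak to strong parity violation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The conformal Kerr metric is an exact rotating black hole in parity-violating gravity, with a conformal factor that depends on the Chern-Simons scalar. Its scalar quasinormal modes (QNMs) have so far been computed only for weak parity violation and the lowest multipoles. We show that the known low-spin formula omits a term of the same order as the correction it retains, and we supply this term for arbitrary spin. At large multipole number $\ell$ the omitted term dominates. In that limit we obtain the frequency shift for any spin and any coupling, in closed form for $\ell=|m|$. We then prove that strong parity violation produces exponentially growing QNMs of a massless, minimally coupled field. For the standard hyperbolic-tangent conformal factor, this happens at sufficiently large coupling whenever $0.9999\le a/M<1$. For every nonzero subextremal spin and every $m\ge1$, it happens for some other conformal factor satisfying the invertibility condition.
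\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The weak interaction distinguishes left from right~\cite{Lee,Wu57}, and it is natural to ask whether gravity does so too. The best-studied candidate is Chern-Simons gravity~\cite{Jackiw,Alexander}, whose rotating black holes (BHs) are known only perturbatively or numerically. An exact solution is available in a different class of theories, generated from general relativity by an invertible conformal transformation that depends on the Chern-Simons scalar~\cite{Tahara23}. This \emph{conformal Kerr} BH has the null geodesics of Kerr but lacks its equatorial symmetry. Timelike orbits and inspirals around it were studied in Refs.~\cite{Tahara23,WuOuLi}.

Tahara, Motohashi, Takahashi, and Yingcharoenrat~\cite{TMTY} computed the quasinormal modes (QNMs) of a test scalar on this background for $\ell=0$ and $1$. At low spin they found a shift proportional to $\ha^2a^2$, where $\ha$ is the dimensionless coupling and $a$ the spin parameter. For $\ha\le0.02$ and $a/M\le0.99$ they found numerically that the deviation from Kerr grows with spin to about one percent. To our knowledge, nothing is known about the spectrum at higher multipoles or stronger coupling.

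In particular, it is not known whether the modes remain damped. On Kerr, a massless scalar has no growing mode~\cite{Whiting}. Superradiant growth can be triggered by a mirror~\cite{Press}, a constant or position-dependent mass~\cite{SR,Carucci}, or an anti-de Sitter boundary~\cite{Dold}. The closest rigorous result is due to Moschidis~\cite{Moschidis}, who constructed short-range potentials and metric deformations of Kerr that have growing modes. His deformations are designed for the purpose, and the asymptotically flat ones contain stably trapped null geodesics. The conformal Kerr metric has no such geodesics, and its angular dependence is fixed by the curvature and prevents separation of variables.

Our aim is to go beyond Ref.~\cite{TMTY} in three steps. First, we complete its leading-order formula. The shift is quadratic in $\ha$, so the quadratic part of the effective mass must be kept. Second, we determine the leading shift at large $\ell$ without expanding in either $a$ or $\ha$. These two calculations use QNM perturbation theory and the WKB expansion at the usual formal level. Third, we prove that at strong coupling the spectrum reaches the upper half-plane (Theorems~\ref{th1} and~\ref{th2}). The reason is that a level surface of the Chern-Simons scalar turns into a mirror.

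The paper is arranged as follows. Section~\ref{sec:bg} introduces the background. Section~\ref{sec:QNM} develops the methods, and Sec.~\ref{sec:res} gives the results. We conclude in Sec.~\ref{sec:conc}. Two lemmas are proved in the Appendices.

\section{Conformal Kerr background}\label{sec:bg}

Let $g_{\mu\nu}$ be the Kerr metric in Boyer-Lindquist coordinates, with mass $M$ and $0\le a<M$. We write
\be
\chi=\cos\theta,\qquad \rho^2=r^2+a^2\chi^2,\qquad \Delta=r^2-2Mr+a^2=(r-r_+)(r-r_-).
\ee
The horizon lies at $\rH=r_+$ and has angular velocity $\wH=a/(\rH^2+a^2)$. The conformal Kerr metric is $\bar g_{\mu\nu}=\Omega g_{\mu\nu}$, where $\Omega$ is a function of the Chern-Simons scalar $\mP$ of $g_{\mu\nu}$~\cite{Tahara23}. In dimensionless form,
\be\label{p}
p\coloneqq M^4\mP=-\frac{96aM^6r\chi(r^2-3a^2\chi^2)(3r^2-a^2\chi^2)}{\rho^{12}}=48M^6\,{\rm Im}\,(r+\ii a\chi)^{-6}.
\ee
The last expression shows that $p_r$ and $p_\chi$ never vanish together when $a\neq0$. All level sets of $p$ in the $(r,\chi)$ plane are therefore smooth curves.

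We call $\Omega(p)$ \emph{admissible} if it is real analytic and positive, has $\Omega(0)=1$, and satisfies the invertibility condition~\cite{Tahara23}
\be\label{inv}
1-\frac{2p}{\Omega}\frac{\D\Omega}{\D p}\neq0
\ee
for all $p$. We parametrize it as
\be\label{F}
\Omega=F(\ha p),\qquad F(x)=1+x+\tfrac12\beta x^2+\cO(x^3).
\ee
The coupling $\ha$ is that of Ref.~\cite{TMTY}, and it scales as $M^{-4}$ in a given theory. The standard example~\cite{Tahara23,WuOuLi},
\be\label{tanh}
\Omega=1+\tanh(\ha p),
\ee
has $\beta=0$. It is the member $b=1$, $p_0=0$ of the family
\be\label{family}
\Omega=\frac{1+b\tanh[k(p+p_0)]}{1+b\tanh(kp_0)},\qquad 0<b\le1,\quad k>0,\quad p_0\ge0 .
\ee
Every member is admissible. For $p\le0$, Eq.~\eqref{inv} holds because $\Omega$ is increasing. For $p>0$ we put $\tau=k(p+p_0)$ and find $2p\Omega'/\Omega\le2\tau(1-\tanh\tau)=4\tau/(1+e^{2\tau})<1$.

\section{Quasinormal modes of a test scalar field}\label{sec:QNM}

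Consider a massless field obeying $\bar\Box\phi=0$. For $\phi=e^{-\ii\omega t+\ii m\varphi}u(r,\chi)$, the equation is
\be\label{KG}
\pa_r(\Omega\Delta u_r)+\pa_\chi[\Omega(1-\chi^2)u_\chi]+\Omega U_\omega u=0,\qquad
U_\omega=\frac{K^2}{\Delta}-\frac{[m-a\omega(1-\chi^2)]^2}{1-\chi^2},
\ee
with $K=(r^2+a^2)\omega-am$. QNMs are ingoing at the horizon and outgoing at infinity. As in Ref.~\cite{TMTY}, the field $\Omega^{1/2}\phi$ obeys a Klein-Gordon equation on Kerr, with effective mass
\be\label{mass}
\tilde\mu^2=\Omega^{-1/2}\Box\,\Omega^{1/2}
=\frac{F'}{2F}\,\ha\,\Box p+\left(\frac{F''}{2F}-\frac{F'^2}{4F^2}\right)\ha^2(\nabla p)^2 .
\ee
The reflection $\chi\to-\chi$ reverses the sign of $p$, so the spectrum is exactly even in $\ha$.

We shall use the standard first-order formula for a simple Kerr QNM $u_0=R(r)S(\chi)$ with ${\rm Re}\,\omega>0$~\cite{Leaver,Mark}. Define $(f,g)=\int_{\cal C}\D r\int_{-1}^1\D\chi\,fg$. The contour ${\cal C}$ encircles $\rH$, avoids the singularities of the mass term, and has both ends at complex infinity where $e^{2\ii\omega r}$ decays. The Kerr wave operator is symmetric under this bilinear form. Pairing the perturbed equation with $u_0$ shows that a mass term $\delta\mu^2$ shifts the frequency by
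\be\label{first}
\delta\omega[\delta\mu^2]=\frac{(u_0,\rho^2\,\delta\mu^2\,u_0)}{(u_0,\pa_\omega U_\omega\,u_0)} .
\ee

\subsection{Small $\ha$ and low spin}\label{ssec:weak}

Expanding Eq.~\eqref{mass} gives $\tilde\mu^2=\ha\mu_1+\ha^2\mu_2+\cO(\ha^3)$, with
\be\label{mu12}
\mu_1=\tfrac12\Box p,\qquad \mu_2=\tfrac12(\beta-1)\,p\,\Box p+\tfrac14(2\beta-1)(\nabla p)^2 .
\ee
Since $\mu_1$ is odd in $\chi$, we have $\delta\omega[\mu_1]=0$. It first contributes at second order, and we call that contribution $\ha^2\omega_{\rm lin}$. The function $\mu_2$ is even and contributes at first order. Hence, for any spin,
\be\label{complete}
\omega=\omega_{\rm Kerr}+\ha^2\left(\omega_{\rm lin}+\delta\omega[\mu_2]\right)+\cO(\ha^4).
\ee
The coupled system in Eq.~(29) of Ref.~\cite{TMTY} contains $\mu_1$ only, so it determines $\omega_{\rm lin}$.

At low spin the remaining term can be made explicit. With $y=2M/r$, the leading terms in $a$ are
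\be\label{lowp}
p=-\frac{9a}{4M}\chi y^7,\qquad \Box p=\frac{40-49y}{r^2}\,p,\qquad
(\nabla p)^2=\frac{81a^2y^{14}}{16M^2r^2}\left[1+(48-49y)\chi^2\right].
\ee
They give
\be\label{mu2low}
\mu_2=\frac{81a^2}{64M^2}\,\frac{y^{16}}{4M^2}\left[2\beta-1+(176\beta-128)\chi^2-49(4\beta-3)\chi^2y\right].
\ee
The higher terms in Eq.~\eqref{mass} are $\cO(a^3)$, so $\ha$ need not be small here. In Eq.~\eqref{first} we may set $a=0$. The angular integral then replaces $\chi^2$ by
\be
X_{\ell m}=\frac{2\ell(\ell+1)-2m^2-1}{(2\ell-1)(2\ell+3)},
\ee
and the radial integral replaces $y^j/(4M^2)$ by
\be\label{dj}
d_j=\frac{\int_{\cal C}Z^2y^j\,\D r}{8M^2\omega\int_{\cal C}Z^2\,\D r_*}.
\ee
Here $\D r_*=\D r/(1-y)$, and $Z=rR$ solves $Z''+(\omega^2-V)Z=0$, where primes denote $\D/\D r_*$ and $V=(1-y)[\ell(\ell+1)+y]/r^2$. The $d_j$ are the scalar coefficients of the parametrized QNM formalism~\cite{Cardoso}.

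They obey a recurrence of the type found by Kimura~\cite{Kimura}. The square of $Z$ satisfies $(Z^2)'''+4(\omega^2-V)(Z^2)'-2V'Z^2=0$. Multiplying by $y^j$ and integrating by parts along ${\cal C}$ yields
\be\label{rec}
(j+2)^3d_{j+5}=(2j+3)[(j+1)(j+2)-2\ell(\ell+1)]d_{j+4}-(j+1)[j(j+2)-4\ell(\ell+1)]d_{j+3}-16jM^2\omega^2d_{j+1}.
\ee
Thus $d_2$, $d_3$, and $d_4$ determine all higher coefficients.

\subsection{Large $\ell$}\label{ssec:eik}

Let $L=\ell+1/2\to\infty$ with $m/L$, the overtone number $n$, the spin, and $\ha$ held fixed. In Eq.~\eqref{first}, $\tilde\mu^2$ is $\cO(1)$ and $\pa_\omega U_\omega$ is $\cO(L)$, so the shift is $\cO(L^{-1})$. Kerr QNMs with the same $m$ are separated by $\cO(1)$ in this limit~\cite{Yang}, so each further order of perturbation theory costs another factor of $L^{-1}$. We may therefore insert the \emph{full} mass~\eqref{mass} into Eq.~\eqref{first}.

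Let $\lambda$ be the Kerr separation constant, so that $\pa_r(\Delta R_r)+(K^2/\Delta-\lambda)R=0$. To leading order, $\omega$ equals its real part $\omega_R$, and $K^2-\lambda\Delta$ has a double zero at the radius $r_0$ of a spherical photon orbit~\cite{Yang}. The WKB phase of $R^2$ is stationary only at $r_0$. Near that point, $R$ is a Hermite function of a variable proportional to $e^{-\ii\pi/4}L^{1/2}(r-r_0)$. The radial integrals therefore evaluate their coefficients at $r_0$, with relative error $\cO(L^{-1})$.

After averaging over oscillations, $S^2\D\chi$ is proportional to
\be\label{measure}
\frac{\D\chi}{\sqrt{\lambda(1-\chi^2)-[m-a\omega_R(1-\chi^2)]^2}}
\ee
between the turning points. We denote by $\langle\cdot\rangle_0$ the average with this weight at $r=r_0$. The double-zero conditions $K^2=\lambda\Delta$ and $2r\omega K=\lambda(r-M)$ give $K=2r\omega\Delta/(r-M)$. Using also $am-a^2\omega=r^2\omega-K$, we find at $r_0$
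\be
\tfrac12\pa_\omega U_\omega=\frac{(r^2+a^2)K}{\Delta}+am-a^2\omega(1-\chi^2)=\omega\left(\rho^2+\frac{4Mr_0^2}{r_0-M}\right).
\ee
Consequently,
\be\label{eik}
\omega-\omega_{\rm Kerr}=\frac{\langle\rho^2\tilde\mu^2\rangle_0}{2\omega_R\left[\langle\rho^2\rangle_0+4Mr_0^2/(r_0-M)\right]}+\cO(L^{-2}).
\ee
Related orbit averages have been used for other deformations of BHs~\cite{Chen,Cano}.

\subsection{Strong coupling}\label{ssec:strong}

We now fix $a>0$ and $m\ge1$, and make no expansion. Let $\Pi=(r^2+a^2)^2-a^2\Delta(1-\chi^2)$, which also equals $\Delta\rho^2+2Mr(r^2+a^2)$. Then
\be\label{zamo}
U_\omega=A(\omega-m\wZ)^2-m^2C,\qquad A=\frac{\Pi}{\Delta},\qquad \wZ=\frac{2Mar}{\Pi},\qquad C=\frac{\rho^4}{\Pi(1-\chi^2)} .
\ee
On $\Sigma=(\rH,\infty)\times(-1,1)$ we have $0<\wZ<\wH$ and $\wH-\wZ=\cO(r-\rH)$. Both $A$ and $C$ have positive lower bounds, and $A+C$ diverges at the horizon, on the axis, and at infinity.

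Write $\pa u\cdot\pa v=\Delta u_rv_r+(1-\chi^2)u_\chi v_\chi$. For an open set $G\subset\Sigma$ and a weight $w>0$, define (with $M=1$ and measure $\D r\,\D\chi$)
\be\label{forms}
\|u\|_{G,w}^2=\int_Gw\left[|\pa u|^2+(m^2C+A)|u|^2\right],\qquad
Q^{G,w}_\omega(u,v)=\int_Gw\left[\pa u\cdot\pa\bar v-U_\omega u\bar v\right].
\ee
Let $H(G)$ be the space of functions with $\|u\|_{G,1}<\infty$. Let $H_0(G)$ consist of the elements of $H(\Sigma)$ that vanish outside $G$. We call $\pa G\cap\Sigma$ the wall of $G$, and always assume it to be smooth.

For ${\rm Im}\,\omega>0$, the QNM boundary conditions select the solutions that decay at both ends. Accordingly, a \emph{growing QNM} is a nonzero $u\in H(\Sigma)$ with ${\rm Im}\,\omega>0$ and $Q^{\Sigma,\Omega}_\omega(u,v)=0$ for all $v\in H(\Sigma)$. By elliptic regularity it gives a smooth solution of $\bar\Box\phi=0$ outside the horizon. Taking the imaginary part of $Q^{\Sigma,\Omega}_\omega(u,u)=0$ shows that ${\rm Re}\,\omega$ is an average of $m\wZ$. Every growing QNM is thus superradiant, $0<{\rm Re}\,\omega<m\wH$.

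In the same way, \emph{Neumann} and \emph{Dirichlet modes} of $G$ are the nonzero solutions of $Q_\omega^{G,1}(u,\cdot)=0$ in $H(G)$ and $H_0(G)$, respectively. They describe a field on Kerr with a mirror on the wall. Their behavior is governed by
\be\label{W}
W\coloneqq\frac{U_{m\wH}}{m^2}=\frac{1}{(\rH^2+a^2)^2}\left[\frac{a^2(r-\rH)(r+\rH)^2}{r-r_-}-\frac{(\rH^2+a^2\chi^2)^2}{1-\chi^2}\right],
\ee
which is positive exactly where $\pa_t+\wH\pa_\varphi$ is spacelike.

\begin{lemma}\label{lem1}
Let $D\subset\Sigma$ be open, bounded, and connected, and let it contain a rectangle $(\rH,r_1)\times I$. Suppose that
\be\label{neg}
\int_D\left(|\pa u|^2-m^2W|u|^2\right)<0
\ee
for some $u\in C_c^\infty(D)$. Then $D$ has a growing Neumann mode and a growing Dirichlet mode.
\end{lemma}

Negative energy of this kind is a known sign of instability; see Duffy and Ottewill~\cite{Duffy} for Kerr with a mirror and Ref.~\cite{GHIW} for anti-de Sitter BHs. The energy arguments there do not by themselves produce an exponentially growing mode. Lemma~\ref{lem1} does so for a mirror of any axisymmetric shape.

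\begin{lemma}\label{lem2}
Let ${\cal B}$ be an open disc in the upper half-plane with center $\omega_0$.

(a) If $\{p>0\}$ has a Neumann mode of frequency $\omega_0$, then the model~\eqref{tanh} has a QNM in ${\cal B}$ for all sufficiently large $\ha$.

(b) If $\{p<-p_0\}$ has a Dirichlet mode of frequency $\omega_0$, then the model~\eqref{family} has a QNM in ${\cal B}$ whenever $b<1$ is close enough to $1$ and $k$ is large enough, depending on $b$.
\end{lemma}

The proofs are given in Appendices~\ref{appA} and~\ref{appB}.

\section{Results}\label{sec:res}

\subsection{Consistency checks}\label{ssec:check}

Equations~\eqref{mu12} and~\eqref{lowp} give $\mu_1=-288aM^6\chi(20r-49M)/r^{10}$. This agrees with Eq.~(13) of Ref.~\cite{TMTY} up to an overall sign, which does not affect the spectrum.

To test the recurrence~\eqref{rec}, take the fundamental $\ell=2$ mode, with $M\omega=0.483644-0.096759\ii$~\cite{BCS}. Table~I of Ref.~\cite{Cardoso} lists $d_2$, $d_3$, and $d_4$ for this mode. Elementary arithmetic then gives the entries of Table~\ref{tab}. The resulting $d_{10}$ reproduces the independently published value $2Md_{10}=(5.0350+3.7363\ii)\times10^{-3}$~\cite{Cardoso}.

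\begin{table}[h]
\caption{Values of $10^3\times2Md_j$ for $(\ell,n)=(2,0)$. Those with $j\le4$ are from Ref.~\cite{Cardoso}, and the rest follow from Eq.~\eqref{rec}.}\label{tab}
\begin{tabular}{rl@{\qquad}rl@{\qquad}rl@{\qquad}rl}
\toprule
$j$&&$j$&&$j$&&$j$&\\
\midrule
2&$76.570+0.168\ii$&6&$16.970+1.068\ii$&10&$5.035+3.736\ii$&14&$1.208+3.397\ii$\\
3&$51.121-3.297\ii$&7&$12.330+2.297\ii$&11&$3.709+3.777\ii$&15&$0.683+3.194\ii$\\
4&$34.527-2.472\ii$&8&$9.101+3.085\ii$&12&$2.677+3.710\ii$&16&$0.258+2.980\ii$\\
5&$23.887-0.620\ii$&9&$6.770+3.531\ii$&13&$1.861+3.575\ii$&17&$-0.087+2.761\ii$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{QNMs for low spin}\label{ssec:reslow}

Let $\omega^{(2,2)}_{\rm lin}$ be the coefficient of $\ha^2a^2/M^2$ computed in Ref.~\cite{TMTY}. By Eqs.~\eqref{complete} and~\eqref{mu2low}--\eqref{dj}, the complete low-spin formula is
\begin{align}
\omega_{\ell mn}&=\omega_{\rm Kerr}+\frac{\ha^2a^2}{M^2}\left(\omega^{(2,2)}_{\rm lin}+\omega^{(2,2)}_{\rm quad}\right)+\cO(a^3/M^3),\label{low}\\
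\omega^{(2,2)}_{\rm quad}&=\frac{81}{64}\Big\{\left[2\beta-1+(176\beta-128)X_{\ell m}\right]d_{16}-49(4\beta-3)X_{\ell m}\,d_{17}\Big\}.\label{quad}
\end{align}
For $(\ell,n)=(2,0)$, Table~\ref{tab} gives
\be\label{numbers}
10^3M\omega^{(2,2)}_{\rm quad}\simeq
\begin{cases}
-15.4+6.2\ii+(21.0-1.8\ii)\beta,& m=0,\\
-12.6+4.8\ii+(17.3-0.8\ii)\beta,& |m|=1,\\
-4.3+0.3\ii+(6.0+2.3\ii)\beta,& |m|=2.
\end{cases}
\ee
The new term is not small. In the same units, the values retained in Ref.~\cite{TMTY} for the fundamental $\ell=1$ modes are $11.1-2.1\ii$ and $6.2-3.7\ii$. The $d_j$ for other fundamental modes with $\ell\le10$ are available in the data files of Ref.~\cite{Cardoso}; we have not evaluated them here.

Two consequences follow. The leading shift depends on $\beta$ as well as on $\ha$. Also, the faster decay inferred in Ref.~\cite{TMTY} is not a general property of the solution, because by Eq.~\eqref{numbers} the imaginary part of the total coefficient takes either sign as $\beta$ varies.

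At large $\ell$, the argument of Sec.~\ref{ssec:eik} gives $Md_j\simeq\sqrt3\,(2/3)^j/(8L)$, and $X_{\ell m}\simeq(1-m^2/L^2)/2$. The term $\omega^{(2,2)}_{\rm lin}$ is of second order in the mass and hence $\cO(L^{-2})$. Therefore
\be\label{lowL}
M\left(\omega^{(2,2)}_{\rm lin}+\omega^{(2,2)}_{\rm quad}\right)=\frac{128\sqrt3}{3^{12}L}\left[2\beta-1+\left(\frac{68}{3}\beta-15\right)\left(1-\frac{m^2}{L^2}\right)\right]+\cO(L^{-2}).
\ee
The whole leading shift comes from the omitted term. No value of $\beta$ makes the bracket vanish for all $m$, so no conformal factor of the form~\eqref{F} reproduces the truncated formula. Since $y^{16}$ varies rapidly, Eq.~\eqref{lowL} requires fairly large $\ell$, and Eq.~\eqref{quad} should be used for low multipoles.

\subsection{QNMs for large $\ell$ at arbitrary spin and coupling}\label{ssec:reseik}

Equation~\eqref{eik} gives the leading shift for every $m/L$ as a ratio of one-dimensional integrals, to all orders in $a$ and $\ha$. It is real and independent of $n$, so the damping rates change only at $\cO(L^{-2})$.

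For $\ell=|m|$ the orbit is equatorial. There $p=p_r=\Box p=0$ and $p_\chi=-288aM^6/r^7$, so Eq.~\eqref{mass} reduces exactly to
\be
\rho^2\tilde\mu^2=20736\,(2\beta-1)\,\ha^2a^2M^{12}/r_0^{14}.
\ee
The photon radius $\varrho=r_0/M$ and the Kerr frequency satisfy
\be
\frac{a^2}{M^2}=\frac{\varrho(3-\varrho)^2}{4},\qquad M\omega_R\simeq\frac{2\ell}{\sqrt\varrho\,(\varrho+3)},
\ee
with $1<\varrho\le3$ for $m=\ell$ and $3\le\varrho<4$ for $m=-\ell$. Equation~\eqref{eik} becomes
\be\label{closed}
M(\omega-\omega_{\rm Kerr})=\frac{1296\,(2\beta-1)\,\ha^2}{\ell}\,\frac{(\varrho-1)(3-\varrho)^2}{\varrho^{29/2}}+\cO(\ell^{-2}).
\ee
This is not an expansion in $\ha$: higher powers of the coupling enter only at higher order in $1/\ell$. As $a\to0$ it agrees with Eq.~\eqref{lowL}.

For $m=\ell$, the spin-dependent factor in Eq.~\eqref{closed} is stationary when $23\varrho^2-106\varrho+87=0$. This gives
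\be
\varrho=\frac{53-\sqrt{808}}{23}\simeq1.068,\qquad \frac aM\simeq0.9983,\qquad M(\omega-\omega_{\rm Kerr})\simeq127\,(2\beta-1)\frac{\ha^2}{\ell}.
\ee
The peak is about $3\times10^5$ times the value extrapolated from low spin. Beyond it, the coefficient of $1/\ell$ falls to zero like $\sqrt{1-a^2/M^2}$. For these modes the growth of the deviation with spin therefore ends just above the range explored in Ref.~\cite{TMTY}.

\subsection{Growing QNMs}\label{ssec:resgrow}

The expansion above holds at fixed $\ha$ as $\ell\to\infty$. If instead $m$ is fixed and the coupling is increased, the spectrum changes qualitatively.

\begin{theorem}\label{th1}
Let $\Omega=1+\tanh(\ha p)$ and $0.9999\le a/M<1$. For every sufficiently large $m$ there are $\ha_0>0$ and $\gamma_0>0$, depending on $a/M$ and $m$, such that a QNM with ${\rm Im}\,\omega>\gamma_0/M$ exists whenever $|\ha|>\ha_0$.
\end{theorem}

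\begin{proof}
By reflection we may take $\ha>0$. Equation~\eqref{p} shows that, for $a>\sqrt3M/2$, the set $\{p>0\}$ has the bounded component
\be
D=\{\rH<r<\sqrt3\,a\chi\}.
\ee
This is a cap over the north pole of the horizon. With $x=r/a$ and $q=\rH/a$, Eq.~\eqref{W} reads
\be
(1+q^2)^2W=\frac{(x-q)(x+q)^2}{x-1/q}-\frac{(q^2+\chi^2)^2}{1-\chi^2}.
\ee
Evaluate this at the point $(x,\chi)=(2/\sqrt3,2/3)$ on the wall of $D$. For $1<q<x$, the first term decreases with $q$ and the second increases. At $q=1.0143$, the first exceeds $3.912$ and the second is below $3.907$. Since $a/M=2q/(1+q^2)$, the assumed spins have $1<q<1.0143$.

Hence $W>0$ at that point, and by continuity on an open subset of $D$. Any nonzero test function supported there satisfies Eq.~\eqref{neg} for all large $m$. By Lemma~\ref{lem1}, $D$ has a growing Neumann mode. Extended by zero, it is a Neumann mode of $\{p>0\}$, and Lemma~\ref{lem2}(a) completes the proof.
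\end{proof}

The narrow spin range reflects the small size of the cap. Other admissible conformal factors create larger cavities.

\begin{theorem}\label{th2}
For every $0<a<M$ and every $m\ge1$, some admissible conformal factor of the form~\eqref{family}, with $b<1$, has a growing QNM with azimuthal number $m$.
\end{theorem}

\begin{proof}
Take a nonzero $\psi\in C_c^\infty\big((1,2)\times(\tfrac14,\tfrac12)\big)$ and put $u=\psi(r/r_2,\chi)$. As $r_2\to\infty$, $\int|\pa u|^2=\cO(r_2)$. Because $W\simeq\wH^2r^2$, the integral $\int W|u|^2$ grows like $r_2^3$. We can therefore fix $r_2$ so that Eq.~\eqref{neg} holds.

On the rectangle $[\rH,2r_2]\times[\tfrac14,\tfrac12]$ we have $r>a>\sqrt3a\chi$, so $p<0$. Choose $p_0>0$ below the minimum of $|p|$ there. Let $D$ be the component of $\{p<-p_0\}$ containing the interior of the rectangle. It is bounded because $p\to0$ at infinity. By Lemma~\ref{lem1} it has a growing Dirichlet mode, and Lemma~\ref{lem2}(b) applies.
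\end{proof}

These spacetimes are asymptotically flat and have exactly the null geodesics of Kerr. The instability is thus invisible to geometric optics, and it is not excluded by the invertibility condition~\eqref{inv}.

\section{Conclusions}\label{sec:conc}

We have extended the study of scalar QNMs of the conformal Kerr BH from weak to strong parity violation. Equations~\eqref{complete} and~\eqref{quad} complete the leading-order formula of Ref.~\cite{TMTY}. Equations~\eqref{eik} and~\eqref{closed} give the large-$\ell$ shift for arbitrary spin and coupling. Theorems~\ref{th1} and~\ref{th2} show that the mode stability of Kerr is lost at strong coupling: near extremality for the standard conformal factor, and at any nonzero subextremal spin for a suitable admissible one. Because $\ha\propto M^{-4}$, Theorem~\ref{th1} applies to all sufficiently light BHs of such a spin in the theory~\eqref{tanh}.

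Several questions remain. Our proofs use compactness and give no numerical value for $\ha_0$ or for the growth rate. We do not claim that the bound $0.9999$ is optimal. We have not explained the turnover of the $\ell=0$ mode reported in Ref.~\cite{TMTY}, which should be reexamined with $\mu_2$ included. Finally, we have treated the scalar as a test field on the exact classical solution. Its backreaction, and the validity of that description at large $\ha$, require separate study.

\appendix

\section{Growing modes of a cavity}\label{appA}

Here we prove Lemma~\ref{lem1}. Indefinite inner products have been applied to Klein-Gordon equations in Refs.~\cite{Langer,Finster}. We use the following theorem of Pontryagin~\cite{Pontryagin,Bognar}: a self-adjoint operator in a Pontryagin space with $\kappa$ negative squares has a $\kappa$-dimensional nonpositive invariant subspace on which all eigenvalues have nonnegative imaginary part.

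\subsection{A mode with ${\rm Im}\,\omega\ge0$}

Let ${\cal V}$ be $H(D)$ or $H_0(D)$. Put $\varpi=\omega-m\wH$ and $B=m(\wH-\wZ)$. Let ${\cal L}$ be the Hilbert space with inner product $\langle f,g\rangle=\int_DAf\bar g$. Then
\be
Q^{D,1}_\omega(u,v)=h(u,v)-2\varpi\langle Bu,v\rangle-\varpi^2\langle u,v\rangle,\qquad
h(u,v)=\int_D\left[\pa u\cdot\pa\bar v+(m^2C-AB^2)u\bar v\right].
\ee
Let ${\cal E}$ be the completion of ${\cal V}$ in the norm $[\int_D(|\pa u|^2+m^2C|u|^2)]^{1/2}$. The ratio $AB^2/C$ is bounded on $D$ and tends to zero at the horizon and on the axis. By Rellich's theorem, $h$ differs from the inner product of ${\cal E}$ by a compact form. It therefore has a finite-dimensional kernel ${\cal N}$ and a finite number $\kappa$ of negative squares. Equation~\eqref{neg} says that $\kappa\ge1$. Thus $({\cal E}/{\cal N})\oplus{\cal L}$ is a Pontryagin space under
\be
[(u,f),(u',f')]=h(u,u')+\langle f,f'\rangle .
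\ee

Define $T(u,f)=(f,g)$ on those pairs for which $f\in{\cal V}$ and some $g\in{\cal L}$ satisfies
\be\label{defT}
h(u,v)=\langle g+2Bf,v\rangle\qquad\text{for all }v\in{\cal V}.
\ee
This $g$ is unique because ${\cal V}$ is dense in ${\cal L}$. The operator is symmetric, since $[T(u,f),(u',f')]$ and $[(u,f),T(u',f')]$ both equal $\langle f,g'\rangle+\langle g,f'\rangle+2\langle Bf,f'\rangle$.

For $\varpi=\pm\ii\gamma$ with $\gamma>m\wH$, the operator $T-\varpi$ is surjective. Indeed, $(T-\varpi)(u,f)=(u_1,f_1)$ is solved by $u=(f-u_1)/\varpi$, provided that
\be
Q^{D,1}_\omega(f,v)=h(u_1,v)+\varpi\langle f_1,v\rangle\qquad\text{for all }v\in{\cal V}.
\ee
The Lax-Milgram lemma supplies $f$, because ${\rm Re}\,Q^{D,1}_\omega(f,f)=h(f,f)+\gamma^2\langle f,f\rangle$ is coercive on ${\cal V}$.

The domain of $T$ is dense. If $\xi=(T-\ii\gamma)\xi'$ is orthogonal to it, then by symmetry $\xi'$ is orthogonal to the range of $T+\ii\gamma$, so $\xi'=0$. Being symmetric with both $T\pm\ii\gamma$ surjective, $T$ is self-adjoint.

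Pontryagin's theorem now gives an eigenvector $(u,f)$ with ${\rm Im}\,\varpi\ge0$. It satisfies $f-\varpi u\in{\cal N}$ and $g=\varpi f$. Multiplying Eq.~\eqref{defT} by $\varpi$ gives $Q^{D,1}_\omega(f,\cdot)=0$. Moreover $f\ne0$, since otherwise Eq.~\eqref{defT} would imply $u\in{\cal N}$. So $f\in{\cal V}$ is a mode with ${\rm Im}\,\omega\ge0$.

\subsection{Exclusion of real frequencies}

Suppose that $\omega$ is real. We show that $f=0$ by a local uniqueness argument at the horizon, of the Holmgren type known for Fuchsian equations~\cite{Baouendi}. Below, $c$, $c_0$, and $c_1$ are independent of the test function and of the integer $N$.

In $D$, the function $f$ is real analytic, because it solves the elliptic equation
\be
\pa_r(\Delta f_r)+\frac{K^2}{\Delta}f={\cal S}f,\qquad
{\cal S}=-\pa_\chi(1-\chi^2)\pa_\chi+\frac{[m-a\omega(1-\chi^2)]^2}{1-\chi^2}.
\ee
We regard ${\cal S}$ as a nonnegative self-adjoint operator on $L^2(-1,1)$, and in this subsection $\|\cdot\|$ is the norm of that space. Let $\D s=\D r/\Delta$, $\nu=r_+-r_-$, and $K_{\rm H}=K(\rH)$. As $s\to-\infty$, both $\Delta$ and $K^2-K_{\rm H}^2$ are $\cO(e^{\nu s})$. For $\psi\in C_c^\infty(I)$, the function $f_\psi=\int f\psi\,\D\chi$ obeys
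\be
(\pa_s^2+K_{\rm H}^2)f_\psi=\Delta f_{{\cal S}\psi}-(K^2-K_{\rm H}^2)f_\psi .
\ee
Since $f\in{\cal L}$, the $L^2(\D s)$ norm of $f_\psi$ near $s=-\infty$ is at most $c\|\psi\|$.

No nonzero solution of the homogeneous equation is square integrable at $-\infty$, even if $K_{\rm H}=0$. Hence $f_\psi$ is the integral from $-\infty$ of the right-hand side against $\sin[K_{\rm H}(s-s')]/K_{\rm H}$. This gives
\be
|f_\psi(s)|\le c\int_{-\infty}^s(s-s')e^{\nu s'}\left(|f_\psi|+|f_{{\cal S}\psi}|\right)\D s'.
\ee
We apply the Cauchy-Schwarz inequality once and then iterate, using $\int_{-\infty}^s(s-s')e^{N\nu s'}\D s'=e^{N\nu s}/(N\nu)^2$. For every $N\ge1$ we obtain
\be\label{iter}
|f_\psi(s)|\le c_0\frac{(c_1e^{\nu s})^N}{(N!)^2}\max_{0\le l\le N}\|{\cal S}^l\psi\| .
\ee

Choose $0<\delta<1$ and an open interval $I'\subset I$ whose distance in $\theta$ from the ends of $I$ exceeds $\delta$. For $\psi\in C_c^\infty(I')$, set
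\be
\psi_N=\left[{\rm sinc}\left(\frac{\delta\sqrt{\cal S}}{2N}\right)\right]^{2N}\psi,\qquad {\rm sinc}\,x=\frac{\sin x}{x}.
\ee
As a function of $\sqrt{\cal S}$, the multiplier is even and has Fourier transform supported in $[-\delta,\delta]$. Since $\cos(t\sqrt{\cal S})$ propagates at unit speed in $\theta$, all the $\psi_N$ are smooth and supported in one compact subset of $I$ (cf.\ Ref.~\cite{CGT}). By the spectral theorem, $\psi_N\to\psi$ in $L^2$, and $\|{\cal S}^l\psi_N\|\le(2N/\delta)^{2l}\|\psi\|$ for $l\le N$. With $N!\ge(N/e)^N$, Eq.~\eqref{iter} gives
\be
|f_{\psi_N}(s)|\le c_0\left(4e^2c_1\delta^{-2}e^{\nu s}\right)^N\|\psi\| .
\ee
For sufficiently negative $s$, the right-hand side tends to zero as $N\to\infty$. So $f_\psi(s)=0$ there for all $\psi\in C_c^\infty(I')$, and $f$ vanishes on an open set. By analyticity it vanishes on the connected set $D$. This contradiction shows that ${\rm Im}\,\omega>0$ and proves Lemma~\ref{lem1}.

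\section{From mirrors to smooth conformal factors}\label{appB}

Here we prove Lemma~\ref{lem2}. Each weight below is bounded above and below by positive constants, though not uniformly along a sequence.

\subsection{An estimate independent of the weight}

Let $\omega_I={\rm Im}\,\omega>0$ and $z=\omega-m\wZ$. Equation~\eqref{zamo} gives the identity
\be
{\rm Re}\,Q^{G,w}_\omega(u,-\ii zu)=\omega_I\int_Gw\left[|\pa u|^2+(m^2C+A|z|^2)|u|^2\right]+m\int_Gw\,{\rm Im}\,(\bar u\,\pa u\cdot\pa\wZ).
\ee
The last term is bounded in modulus by $\frac12\omega_I\int w|\pa u|^2+\frac{m^2}{2\omega_I}\int w|\pa\wZ|^2|u|^2$. Now $|\pa\wZ|$ is bounded, $|z|\ge\omega_I$, and $A+C$ diverges at every end of $\Sigma$. Hence there are a compact rectangle $\Gamma\subset\Sigma$ and a constant $c$ such that
\be\label{garding}
\|u\|_{G,w}^2\le c\,{\rm Re}\,Q^{G,w}_\omega(u,-\ii zu)+c\int_{G\cap\Gamma}w|u|^2 .
\ee
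They are independent of $G$ and $w$, and can be chosen locally uniformly in $\omega$.

Regard $Q_\omega$ as an operator from $H(G)$ or $H_0(G)$ to its antidual. Multiplication by $z$ is an isomorphism of these spaces, so Eq.~\eqref{garding} and Rellich's theorem show that $Q_\omega$ is Fredholm of index zero. It is coercive for $\omega=\ii\gamma$ with $\gamma>m\wH$. By the analytic Fredholm theorem, $Q_\omega^{-1}$ is meromorphic in the upper half-plane, and its poles are the frequencies of the growing modes.

We also need that restrictions of elements of $H(\Sigma)$ are dense in $H(G)$. Cutoffs $\eta$ on a scale $N$ in the variables $\ln(r-\rH)$ and ${\rm artanh}\,\chi$ satisfy $|\pa\eta|^2\le cN^{-2}(A+C)$. Functions that vanish outside a compact subset of $\Sigma$ are therefore dense, and these extend across a smooth wall.

\subsection{A criterion for persistence}

For a sequence of weights $w_j$ on $\Sigma$, write $Q^j_\omega=Q_\omega^{\Sigma,w_j}$. Let $\|\cdot\|_j$ and $\|\cdot\|_{j*}$ be the corresponding norm and dual norm. Take a circle in ${\cal B}$ centered at $\omega_0$, and suppose that the following hold.
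\begin{itemize}
\item[(I)] If $\omega_j\to\omega$ on the circle, $\|u_j\|_j=1$, and $\|Q^j_{\omega_j}u_j\|_{j*}\to0$ along a subsequence, then $\int_\Gamma w_j|u_j|^2\to0$ along a further subsequence.
\item[(II)] $\inf_{u\neq0}\|Q^j_{\omega_0}u\|_{j*}/\|u\|_j\to0$.
\end{itemize}
By Eq.~\eqref{garding}, no sequence as in (I) can exist. So $(Q^j_\omega)^{-1}$ is bounded on the circle, uniformly for large $j$. If it had no pole inside, the maximum principle would bound it at $\omega_0$, contrary to (II). Thus the weight $w_j$ has a growing mode in ${\cal B}$ for all large $j$. In each case below, we choose the circle to avoid the discrete spectra of the limiting problems.

\subsection{Proof of part (a)}

Let $G=\{p>0\}$, $\ha_j\to\infty$, and $w_j=\Omega/2=(1+e^{-2\ha_jp})^{-1}$. Then $\frac12\le w_j\le1$ on $G$, and $w_j$ tends almost everywhere to the indicator function of $G$. For fixed $v\in H(\Sigma)$, the Cauchy-Schwarz inequality and dominated convergence give
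\be\label{conv}
|Q^j_\omega(u,v)-Q^{G,1}_\omega(u,v)|\le c\left(\|v\|_{G,1-w_j}+\|v\|_{\Sigma\setminus G,w_j}\right)\|u\|_j=o(1)\|u\|_j .
\ee
The same holds with the two arguments exchanged. Choosing $v$ with restriction to $G$ arbitrarily close to the Neumann mode proves (II).

For (I), pass to a weak limit of $u_j$ in $H(G)$. By Eq.~\eqref{conv} and density, the limit solves the Neumann problem at $\omega$, so it is zero. Rellich's theorem gives $\int_{\Gamma\cap G}|u_j|^2\to0$.

It remains to treat $\Gamma\setminus G$. We have $\pa w_j\cdot\pa p=2\ha_jw_j(1-w_j)|\pa p|^2$. This is nonnegative everywhere and at least $\ha_jw_j|\pa p|^2$ where $p\le0$. Take $0\le\eta\in C_c^\infty(\Sigma)$ with $\eta=1$ on $\Gamma$. Integration by parts gives
\begin{align}
\ha_j\int_{\Gamma\setminus G}w_j|\pa p|^2|u_j|^2&\le\int_\Sigma\eta|u_j|^2\,\pa w_j\cdot\pa p\nonumber\\
&=-\int_\Sigma w_j\left\{\pa_r\left[\eta|u_j|^2\Delta p_r\right]+\pa_\chi\left[\eta|u_j|^2(1-\chi^2)p_\chi\right]\right\}\le c\|u_j\|_j^2 .
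\end{align}
Since $|\pa p|$ has a positive minimum on $\Gamma$, it follows that $\int_{\Gamma\setminus G}w_j|u_j|^2=\cO(\ha_j^{-1})$. This proves (I), and hence part (a).

\subsection{Proof of part (b)}

Let $G=\{p<-p_0\}$ and $G'=\{p>-p_0\}$. First take step weights, with $w_j=1$ on $G$ and $w_j=1/\epsilon_j$ on $G'$, where $\epsilon_j\to0$. Any sequence with $\|u_j\|_j\le1$ is bounded in $H(\Sigma)$, and its weak limits lie in $H_0(G)$.

For (II), let $u_0$ be the Dirichlet mode, whose norm does not depend on $j$. If $\|v_j\|_j\le1$, then $Q^j_{\omega_0}(u_0,v_j)=Q^{G,1}_{\omega_0}(u_0,v_j)\to0$, because every weak limit of $v_j$ lies in $H_0(G)$.

For (I), pass to weak limits $u_j\rightharpoonup u\in H_0(G)$ and $\epsilon_j^{-1/2}u_j|_{G'}\rightharpoonup u'\in H(G')$. Testing with $v\in H_0(G)$ shows that $u$ solves the Dirichlet problem on $G$. Testing with $\epsilon_j^{1/2}v$, for $v\in H(\Sigma)$, shows that $u'$ solves the Neumann problem on $G'$. The circle avoids both spectra, so $u=0$ and $u'=0$. Rellich's theorem then gives (I). Hence, for all small $\epsilon$, the step weight $w$ has a growing mode at some $\omega_1\in{\cal B}$.

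Now fix such an $\epsilon$ and define $b$ by $\epsilon=(1-b)/(1+b)$. The weights
\be
w_k=\frac{1+b\tanh[k(p+p_0)]}{1-b}
\ee
are constant multiples of the conformal factor~\eqref{family}. They lie between $1$ and $1/\epsilon$, and tend to $w$ almost everywhere as $k\to\infty$. By dominated convergence, Eq.~\eqref{conv} holds with $Q^{\Sigma,w}_\omega$ as the limit. Property (II) at $\omega_1$ follows at once. Property (I), on a small circle about $\omega_1$, follows by taking a weak limit in $H(\Sigma)$ and applying Rellich's theorem. So $w_k$ has a growing mode in ${\cal B}$ for all large $k$, which completes the proof of Lemma~\ref{lem2}.

\end{document}
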